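# Identifiability and finite-size error bounds for mean-field inference from the mean potential of a neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratas and Pyragas found numerically that five parameters and the hidden variables of two mean-field models can be fitted to the mean membrane potential of a finite network of quadratic integrate-and-fire neurons. We prove uniqueness and error bounds for this inverse problem. In both models, any nonconstant record of the mean potential, however short, determines all parameters and hidden variables. This includes the adaptation time constant, which was previously held fixed. For sustained oscillations, the same holds with synaptic or adaptation kinetics of arbitrary unknown order. For a network of $N$ neurons, least squares without synchronization or stimulation has error $O(D)$, where $D$ is the Kolmogorov distance of the heterogeneous currents from the Lorentzian law. This gives $O(1/N)$ for currents placed at quantiles and the optimal rate $N^{-1/2}$ for random currents. In the basin of an attractor free of equilibria, periodic or chaotic, the bound grows only linearly with the time elapsed before the recording.

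## 1 Introduction

Recordings from large neural populations usually give access to a single averaged signal. Relating it to cellular parameters requires a macroscopic model derived from the microscopic one. For quadratic integrate-and-fire (QIF) neurons with Lorentzian heterogeneity, such models are exact in the limit of infinitely many neurons [1,2]. Examples are the inhibitory network with synaptic kinetics (QIF-IN) [3] and the excitatory network with adaptation (QIF-AD) [4].

Inference in these models has been studied numerically. Baldy et al. [5] compared optimization and Bayesian methods. The closest work is that of Ratas and Pyragas [6], who synchronized the mean-field model with a finite network and minimized the mismatch of the mean potentials. For one parameter set in each model, they recovered five parameters to within 1% when $N\ge1000$. Their experiments leave open whether the solution is unique, how the error depends on $N$, and what happens at other parameter values.

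General theory does not answer these questions directly. Differential-algebraic tests [7,8] establish identifiability for generic trajectories or under excitation conditions. A limit cycle has measure zero and could belong to the exceptional set. Yu et al. [9] give nonasymptotic consistency bounds for hyperparameters in a general class of random networks. Finite-size noise in QIF populations has been described spectrally [10], and low-discrepancy sampling is known to improve particle approximations of McKean–Vlasov equations [11].

In this paper, we prove identifiability for every nonconstant record in the two models of Ref. [6] and derive the finite-size error of the fit. Uniqueness is read off from singularities of the signal in complex time. Fefferman [12] used complex singularities to identify feedforward networks, and logarithmic expansions like ours are known for the Lorenz system [13]. The new steps are to show that every relevant orbit has such a singularity, that its logarithmic terms separate the parameters, and that time-integrated finite-size fluctuations are linear in $D$.

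Section 2 formulates the problem. Section 3 develops the analytical tools, and Sec. 4 states and proves the results. Their scope is discussed in Sec. 5. Section 6 relates our notation to the two networks.

## 2 Problem statement

Let $R$ be the firing rate, $V$ the mean potential, $\tau$ the membrane time constant, and $x=\pi\tau R$. With $\partial=d/dt$, consider

$$
\tau\dot x=\delta+2xV,\qquad \tau\dot V=V^2-x^2+U,\qquad U=c+px+b(\partial)\zeta,\qquad a(\partial)\zeta=x. \tag{1}
$$

The real parameters $P=(\tau,\delta,c,p,a,b)$ are *admissible* if:

- $\tau,\delta>0$;
- $a$ is a monic polynomial of degree $n\ge1$ whose roots have negative real parts;
- $b\ne0$ is a polynomial of lower degree, coprime to $a$.

The state is $X=(x,V,y)$, where $y=(\zeta,\dots,\zeta^{(n-1)})$. It satisfies $\dot y=\Gamma y+\mathbf e\,x$, with $\Gamma$ the companion matrix of $a$ and $\mathbf e$ the last unit vector. Both QIF-IN and QIF-AD have this form with $n=1$. Solutions with $x(0)\ge0$ exist for all $t\ge0$ (Sec. 6).

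The finite network consists of neurons with potentials $v_j=\tan(\theta_j/2)$ and currents $\xi_j$:

$$
\tau\dot\theta_j=1-\cos\theta_j+(1+\cos\theta_j)(\xi_j+h),\qquad h=px_N+b(\partial)\zeta_N,\qquad a(\partial)\zeta_N=x_N. \tag{2}
$$

As in the simulations of Ref. [6], the rate and mean potential are obtained from the order parameter:

$$
x_N+iV_N=\frac{1-\bar Z}{1+\bar Z},\qquad Z=\frac1N\sum_j e^{i\theta_j}. \tag{3}
$$

Let $F$ be the Lorentzian distribution function with center $c$ and half-width $\delta$, and let $F_N$ be the empirical distribution function of the $\xi_j$. Their *discrepancy* is $D=\sup|F_N-F|$.

We assume $v_j(0)=\alpha_0+\alpha_1\xi_j$ with $\alpha_1\ge0$, which includes a common initial potential. The corresponding mean-field state is $X_0=(\alpha_1\delta,\ \alpha_0+\alpha_1c,\ y_N(0))$. Every state with $x\ge0$ arises in this way.

The record is $X_{\rm out}=V_N+\chi$ on a window $[t_0,t_0+T]$, where $\chi$ is measurement error. Let $\Pi$ replace a function by its averages over $M$ equal bins of the window. For a trial pair $Q$, consisting of parameters and a state at $t_0$, let $V_Q$ be the output of (1). The loss is

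$$
L(Q)=\frac1{2T}\,\|\Pi(V_Q-X_{\rm out})\|^2, \tag{4}
$$

where $\|\cdot\|$ is the $L^2$ norm on the window. It is minimized over an arbitrary compact set $\Theta$ of admissible pairs of order $n$ with $x\ge0$. We also use

$$
\|f\|_*=\sup_{t_0\le t\le t_0+T}\Big|\int_{t_0}^t f\Big|,\qquad \varepsilon=(1+t_0/\tau)D .
$$

We call a real solution of (1) *informative* if at least one of the following holds:

- (a) $n=1$ and $V$ is not constant;
- (b) it is bounded for $t\ge0$, and its $\omega$-limit set contains a point that is not an equilibrium.

A *trapping set* is a compact set $\mathcal K\subset\{x\ge0\}$ without equilibria that the flow maps into its interior after some time $T_1>0$. The union $\mathcal K'$ of its forward orbits is compact, and every solution in $\mathcal K'$ satisfies (b). If an asymptotically stable compact invariant set in $\{x>0\}$ contains no equilibrium, each point of its basin with $x\ge0$ lies in a trapping set. It suffices to add that point to a small closed neighborhood of the invariant set.

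## 3 Methods

Time is now measured in units of the true membrane time constant, so $\tau=1$. The letter $C$ denotes constants that may change from line to line.

### 3.1 Singularities in complex time

The variables $w_\pm=V\pm ix$ satisfy

$$
\dot w_\pm=w_\pm^2+U\pm i\delta. \tag{5}
$$

**Lemma 1.** There is a constant $K=K(P)$ with the following property. Suppose the analytic continuation of a real solution reaches a regular point where

$$
|x|^2>K(1+|y|). \tag{6}
$$

Then the solution can be continued along a path that ends at a finite point $t_*$, tangentially to a ray, and along which

$$
w_+=-1/s+O(1),\qquad w_-=O(\ell),\qquad y=O(\ell),\qquad s=t-t_*,\quad \ell=\ln s. \tag{7}
$$

*Proof.* Conjugating the path interchanges $|w_+|$ and $|w_-|$, so assume $|w_+|\ge|w_-|$ at the given point. Values there carry the subscript 1. Put $u=1/w_+$ and $Y=w_-/(2ix)$. Then

$$
x=\frac1{2iu(1+Y)},\qquad w_-=\frac{Y}{u(1+Y)},\qquad \dot u=-\Omega,\qquad \Omega=1+u^2(U+i\delta).
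$$

Follow the path on which $u=ru_1$, with $r$ decreasing from 1 to 0. On it $dt/dr=-u_1/\Omega$, and (5) gives

$$
\frac{d}{dr}\frac Yr=-\frac{u_1^2}{\Omega}\big[U(1+2Y)-i\delta(1+2Y+2Y^2)\big],\qquad \frac{dy}{dr}=-\frac{u_1}{\Omega}(\Gamma y+\mathbf e x).
$$

Since $|1+Y_1|\ge|Y_1|$, we have $\operatorname{Re}(rY_1)\ge-1/2$, and hence $1+r|Y_1|\le3|1+rY_1|$. With $k=K^{-1/2}$, condition (6) gives $|u_1|(1+|Y_1|)\le3k/2$ and $|u_1|^2|y_1|\le k^2$.

Consider the maximal range of $r$ on which

$$
|\Omega-1|\le\tfrac12,\qquad |Y/r-Y_1|\le\tfrac16\,(1+|Y_1|+|\ln r|).
$$

There $|Y-rY_1|\le(1+r|Y_1|)/6$. It follows that $1+|Y|\le7|1+Y|$ and $(1+|Y|)|x|\le C/|u|$. Gronwall's inequality gives $|y|\le C(|y_1|+|\ln r|)$. Substitution yields

$$
|\Omega-1|\le Ckr,\qquad \Big|\frac d{dr}\frac Yr\Big|\le \frac{Ck}{r}+Ck^2(1+|Y_1|)(1+|\ln r|).
$$

For large $K$, integration shows that both assumed bounds hold strictly. The path therefore extends to $r\to0$, with $s=-u(1+O(r))$ and $Y=O(r\ln r)$. This proves (7). ∎

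**Lemma 2.** Every informative solution has a continuation satisfying (6).

*Proof.* Suppose a real solution never satisfies (6).

*Step 1: $x$ is entire.* Suppose its Taylor disc about a real point has finite radius. In this disc $y$ is holomorphic, $V=(\dot x-\delta)/(2x)$ is meromorphic, and $|x|^2\le K(1+|y|)$. By Gronwall's inequality, $x$ and $y$ are bounded there.

Let $t_*$ be a boundary point. If $V$ is bounded along a sequence tending to $t_*$, the local existence theorem continues the solution across $t_*$. Otherwise $V\to\infty$, and $\partial(1/V)=-1+O(V^{-2})$ shows that $f_\pm=w_\pm+1/s$ are bounded near $t_*$. By (5),

$$
f_\pm(s)=s\int_0^1r^2\,(f_\pm^2+U\pm i\delta)(rs)\,dr,\qquad y(s)=y_*+s\int_0^1(\Gamma y+\mathbf e x)(rs)\,dr, \tag{8}
$$

where $x=(f_+-f_-)/(2i)$ and $y_*$ is the limit of $y$.

For small $|s|$, these equations define a contraction on a ball of bounded holomorphic functions. This holds both on a full disc about $t_*$ and on its intersection with the Taylor disc. By uniqueness, $x$ extends across $t_*$. Thus the circle of convergence contains no singular point, which is impossible. Hence $x$ and $y$ are entire, and $|x|^2\le K(1+|y|)$ everywhere.

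*Step 2: case (b).* First suppose the solution is bounded on the whole real axis. Gronwall's inequality bounds it in $x$ and $y$ on each horizontal line. Since $\Gamma$ is stable,

$$
y(t)=\int_0^\infty e^{\Gamma t'}\mathbf e\,x(t-t')\,dt' .
$$

The supremum $x_{\max}$ of $|x|$ on any horizontal line therefore satisfies $x_{\max}^2\le K(1+Cx_{\max})$, with $C$ independent of the line. By Liouville's theorem $x$ is constant, and the solution is an equilibrium.

In case (b), the $\omega$-limit set contains a nonstationary orbit bounded on $\mathbb R$. That orbit must therefore satisfy (6) at the end of some compact path. This is an open condition on its initial state. The original solution passes arbitrarily close to that state, so it also satisfies (6).

*Step 3: case (a).* Write $a(\lambda)=\lambda+\gamma$ and $b=q$. The inequality of Step 1 shows that $x$ has exponential type. Put

$$
g=2\dot x+\gamma x,\qquad \Psi=x^2-px-q\zeta=V^2-\dot V+c .
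$$

Differentiation gives $xg=\dot\Psi+\gamma\Psi+p\dot x+(\gamma p+q)x$.

We apply Clunie's argument [14]. The functions $V,\dot V,\ddot V$ are polynomials in $1/x$ and the ratios $x^{(j)}/x$, $j\le3$. Where $|x|\ge1$, the last identity thus bounds $|g|$ by a polynomial in the $|x^{(j)}/x|$. Where $|x|\le1$, we have $|g|\le2|\dot x/x|+\gamma$.

For a nonzero entire function of finite order, the mean of $\ln^+|x^{(j)}/x|$ over $|t|=r$ is $O(\ln r)$ [14]. The same bound then holds for $\ln^+|g|$, so $g$ is a polynomial. Consequently $x=x_0(t)+ke^{-\gamma t/2}$, with $x_0$ a polynomial and $k$ a constant.

If $k=0$, then $V$ is rational and bounded at infinity, so $\Psi$ is bounded as $t\to+\infty$. Since $\zeta=O(1+|x_0|)$ in that limit, $x_0$ is constant. Then $V$ is constant.

If $k\ne0$, write $V=-\gamma/4+g_1/x$, where $g_1=g/4-\delta/2$. Then

$$
\Psi-c-\frac{\gamma^2}{16}=-\frac{\dot g_1+\gamma g_1}{x}+\frac{g_1(g_1+g/2)}{x^2}.
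$$

The right side tends to zero as $t\to-\infty$. The left side is a combination of $1,e^{-\gamma t/2},e^{-\gamma t}$ with polynomial coefficients, so it vanishes identically. Thus $(\dot g_1+\gamma g_1)x$ is a polynomial, which forces $g_1=0$. Again $V$ is constant, contradicting (a). ∎

### 3.2 Logarithmic terms

At the singularity (7), put $f=w_++1/s$. Then

$$
x=\frac i{2s}+\frac{f-w_-}{2i},\qquad V=-\frac1{2s}+\frac{f+w_-}2,\qquad \partial(s^2f)=s^2(f^2+U+i\delta). \tag{9}
$$

Suppose $f,w_-,y$ are known up to a remainder $O(s^k\ell^j)$, $k\ge0$. Integrating their equations determines them up to $O(s^{k+1}\ell^{j'})$ for some $j'$. Starting from (7), we obtain asymptotic expansions in the terms $s^k\ell^j$ to all orders. The *first logarithm* of an expansion is its logarithmic term with the lowest power of $s$.

For a real rational function $G(\lambda)=\sum_{j\ge0}G_j\lambda^{-j}$, let $G[x]$ be the output of a linear filter with transfer function $G$ and input $x$. It is defined up to a free response, which is entire. Its expansion is $\sum_jG_j\partial^{-j}x$ plus a power series. Since $x=i/(2s)+O(\ell)$, if the first nonzero $G_j$ has $j\ge1$, the first logarithm of $G[x]$ is

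$$
\frac{iG_j}{2\,(j-1)!}\,s^{j-1}\ell. \tag{10}
$$

Its coefficient is purely imaginary.

In (1), $U=c+H[x]$ with $H=p+b/a\ne0$. Let $H_\nu$ be the first nonzero coefficient of $H$, and put $\mu=H_\nu/\nu!$. If $\nu=0$, then $U=ip/(2s)+O(\ell)$. Otherwise (10) applies to $U$. In either case, (5) and (9) show that $w_-$ and $f$ contain no logarithm before order $s^\nu$. Their coefficients of $s^\nu\ell$ are $i\mu/2$ and $i\mu\nu/[2(\nu+2)]$, respectively. The first logarithms of $x$ and $V$ are therefore

$$
-\frac{\mu}{2(\nu+2)}\,s^\nu\ell\qquad\text{and}\qquad \frac{i\mu(\nu+1)}{2(\nu+2)}\,s^\nu\ell . \tag{11}
$$

**Lemma 3.** Let $d=o(1/s)$ solve $\dot d=\delta'+2Vd$ with $\delta'$ real. Suppose

$$
2xd+\vartheta d^2=G[x]+\tilde G[d]+\text{an entire function},
$$

where $\vartheta\in\{0,1\}$ and $G,\tilde G$ are real rational functions bounded at infinity. Then $\delta'=0$, $d=0$ and $G=0$.

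*Proof.* Nonzero solutions of the homogeneous equation have order $1/s$, so $d$ is determined by $\delta'$. From (11),

$$
x=\frac i{2s}\Big[1+\dots+\frac{i\mu}{\nu+2}s^{\nu+1}\ell+\dots\Big],\qquad
d=\frac{\delta's}2\Big[1+\dots+\frac{i\mu(\nu+1)}{(\nu+2)(\nu+3)}s^{\nu+1}\ell+\dots\Big],
$$

where the displayed logarithms are the first ones. Hence $2xd$ is bounded and has no logarithm before

$$
-\frac{\delta'\mu}{\nu+3}\,s^{\nu+1}\ell .
$$

The terms $d^2$ and $\tilde G[d]$ are bounded and have no logarithm before order $s^{\nu+2}$.

Boundedness forces $G_0=0$. If $\delta'\ne0$, the first logarithm of $G[x]$ would have a nonzero real coefficient, contradicting (10). So $\delta'=0$ and $d=0$. Now $G[x]$ contains no logarithm, and (10) gives $G=0$. ∎

### 3.3 Finite-size fluctuations

For a given real continuous input $h$, let $v(t,\xi)=\tan(\theta/2)$ solve $\dot v=v^2+\xi+h$ with $v(0,\xi)=\alpha_0+\alpha_1\xi$. Define

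$$
m=\frac1{v+i}=\frac{1+e^{i\theta}}{2i},\qquad \mathcal E(t)=\int m(t,\xi)\,d(F_N-F)(\xi).
$$

The next estimate is uniform in $h$. It therefore applies to the input generated by the network itself.

**Lemma 4.** Suppose $|h|\le h_{\max}$ on $[0,t]$, $0\le t'\le t\le t'+T_2$, and $\varepsilon'=(1+t')D\le1$. Then

$$
|\mathcal E(t)|\le C\varepsilon'^{\,2/3},\qquad \Big|\int_{t'}^t\mathcal E\Big|\le C\varepsilon',
$$

where $C$ depends only on $h_{\max},T_2,c,\delta$.

*Proof.* Integration by parts gives Koksma's inequality [15], $|\int f\,d(F_N-F)|\le D\operatorname{Var}f$.

The unwrapped phase $\theta(t,\xi)$ exceeds $-\pi$ and is nondecreasing in $\xi$. For $\xi=\Lambda\ge1$, successive spikes are at least $\pi/\sqrt{\Lambda+h_{\max}}$ apart. Hence

$$
\operatorname{Var}_{\xi\le\Lambda}\theta(t,\xi)\le C(1+t')\sqrt\Lambda. \tag{12}
$$

Apply Koksma's inequality to $m(t,\min(\xi,\Lambda))$. Both distributions give the tail $\xi>\Lambda$ mass at most $C/\Lambda+D$, and $|m|\le1$. Thus $|\mathcal E|\le C(\varepsilon'\sqrt\Lambda+1/\Lambda)$. Choosing $\Lambda=\varepsilon'^{-2/3}$ proves the first bound.

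For the second, it suffices to show that $\Phi(\xi)=\int_{t'}^tm$ has total variation at most $C(1+t')$. Equation (12) covers $\xi\le\Lambda_0=\max(1,2h_{\max})$. For $\xi\ge\Lambda_0$, put

$$
\kappa=\frac{\partial_\xi v}{v^2+\xi}=\frac{\partial_\xi\theta}{1-\cos\theta+\xi(1+\cos\theta)}\ge0 .
$$

This quantity is regular at spikes. Direct differentiation gives

$$
\partial_\xi m=\kappa(\dot m+hm^2),\qquad \dot\kappa=\frac{1-2hv\kappa}{v^2+\xi}.
$$

Thus $|\dot\kappa|\le\xi^{-1}+h_{\max}\kappa\,\xi^{-1/2}$, and $\kappa\le C(\kappa(t')+\xi^{-1})$ on $[t',t]$.

On this interval the phase makes at most $C\sqrt\xi$ turns. Since $\dot v\ge\xi/2$, each turn contributes at most $2\pi/\xi$ to the time integral of $|m|^2$. Hence $\int|m|^2\le C\xi^{-1/2}$ and $\int|m|\le C\xi^{-1/4}$. Integrating $\kappa\dot m$ by parts, we get

$$
|\Phi'(\xi)|\le(\kappa|m|)(t)+(\kappa|m|)(t')+C\kappa(t')\,\xi^{-1/2}+C\xi^{-5/4}.
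$$

Integrate this over $\Lambda\le\xi\le2\Lambda$. At a fixed time, $\kappa\,d\xi\le dv/(v^2+\Lambda)$. By (12), $v$ traverses the real line at most $C(1+t')\sqrt\Lambda$ times as $\xi$ crosses this range. For each traversal,

$$
\int\frac{|m|\,dv}{v^2+\Lambda}\le C\Lambda^{-3/4},\qquad \Lambda^{-1/2}\int\frac{dv}{v^2+\Lambda}=\frac\pi\Lambda,
$$

the first by the Cauchy–Schwarz inequality. Therefore $\int_\Lambda^{2\Lambda}|\Phi'|\le C(1+t')\Lambda^{-1/4}$. Summing over $\Lambda=2^k\Lambda_0$ completes the proof. ∎

**Lemma 5.** There are $C$ and $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the network solution exists up to time $t_0+T$. On the window it satisfies

$$
\sup|y_N-y|+\|x_N-x\|_*+\|V_N-V\|_*\le C\varepsilon,\qquad \sup\big(|x_N-x|+|V_N-V|\big)\le C\varepsilon^{2/3},
$$

where $X=(x,V,y)$ solves (1) with the true parameters. One may take the solution starting at $X_0$, with constants depending on $t_0$. If $X_0$ lies in a trapping set, one may instead choose $X(t_0)\in\mathcal K'$ so that the constants are independent of $t_0$.

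*Proof.* Let $h$ be the actual input in (2). We first recall the reduction of Refs. [1,2]. Write $v=-\dot\psi/\psi$, where $\ddot\psi+(\xi+h)\psi=0$ and $\psi(0)=1$. For complex $\xi$,

$$
-\operatorname{Im}(\dot\psi\bar\psi)=\operatorname{Im}\xi\,\Big(\alpha_1+\int_0^t|\psi|^2\Big).
$$

So $m$ is holomorphic and bounded by 1 for $\operatorname{Im}\xi>0$, and continuous up to the real axis. Poisson's formula gives $\int m\,dF=1/(w^\sharp+i)$, where $w^\sharp=V^\sharp+ix^\sharp=v(t,c+i\delta)$.

Equation (3) says that $\int m\,dF_N=1/(w_N+i)$, where $w_N=V_N+ix_N$. Therefore

$$
\rho:=w_N-w^\sharp=-\frac{(w^\sharp+i)^2\,\mathcal E}{1+(w^\sharp+i)\mathcal E}.
$$

The vector $X^\sharp=(x^\sharp,V^\sharp,y_N)$ starts at $X_0$ and solves (1) with the additive forcing $(0,p,\mathbf e)\operatorname{Im}\rho$.

In the trapping case, consider the maximal initial subinterval of $[0,t_0+T]$ on which $\operatorname{dist}(X^\sharp,\mathcal K')<1$ and $|\rho|<1$. There $h$ and $\dot w^\sharp$ are bounded independently of $t_0$. Lemma 4 gives

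$$
|\rho|\le C\varepsilon^{2/3},\qquad \rho=-(w^\sharp+i)^2\mathcal E+O(\varepsilon^{4/3}).
$$

Integrating by parts, we obtain $|\int\rho|\le C\varepsilon$ over every subinterval of length at most $T_1+T$.

Suppose $X^\sharp(kT_1)\in\mathcal K$. The integral form of Gronwall's inequality keeps $X^\sharp$ within $C\varepsilon$ of the unforced solution from that state for a time $T_1+T$. After time $T_1$, the unforced solution is at a fixed positive distance from the complement of $\mathcal K$. So $X^\sharp((k+1)T_1)\in\mathcal K$ if $\varepsilon_0$ is small.

By induction, neither bound defining the maximal subinterval is reached. Taking $k=\lfloor t_0/T_1\rfloor$ gives the required solution $X$. Without a trapping set, replace $\mathcal K'$ by the orbit segment from $X_0$ and apply the same estimate once, on $[0,t_0+T]$. ∎

## 4 Results

### 4.1 Infinite network

**Theorem 1.** Let $X$ be an informative solution with admissible parameters $P$.

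1. Suppose a real solution $\tilde X$ of an admissible model $\tilde P$, of any order, has $\tilde V=V$ on some interval. Then $\tilde P=P$ and $\tilde X=X$.
2. For every window, the derivative of $Q\mapsto V_Q$ at $(P,X(t_0))$ is injective.

*Proof of 1.* By Lemmas 1 and 2, $X$ continues to a singularity (7). Given $V$, the equations for $\tilde x$ and $\tilde y$ are linear, so $\tilde X$ continues along the same path. Its first equation gives

$$
\tilde x=k\,s^{-1/\tilde\tau}(1+o(1))+O(s)
$$

for some constant $k$. Its second equation gives

$$
-\tilde x^2+\tilde U=\tilde\tau\dot V-V^2=\frac{2\tilde\tau-1}{4s^2}+o(s^{-2}). \tag{13}
$$

If $k=0$, the left side is bounded, so $\tilde\tau=1/2$. The functions $V\pm i\tilde x+1/(2s)=O(\ell)$ and $\tilde y$ then satisfy (8) for the second model, with a factor 2 in the first equation. Iterating these equations produces an expansion without logarithms. This contradicts (11).

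Thus $k\ne0$ and $\tilde U=o(\tilde x^2)$. Equation (13) now forces $\tilde\tau=1$ and $k=\pm i/2$.

Suppose $k=i/2$. Then $d=\tilde x-x=o(1/s)$ solves $\dot d=\tilde\delta-\delta+2Vd$. Subtracting the two voltage equations gives

$$
2xd+d^2=(\tilde H-H)[x]+\tilde H[d]+\text{an entire function}.
$$

Lemma 3 yields $\tilde\delta=\delta$, $\tilde x=x$ and $\tilde H=H$. If $k=-i/2$, the same argument applied to $(-\tilde x,-\tilde\delta,-\tilde H)$ gives $\tilde\delta=-\delta$, which is not admissible.

By coprimality, $H$ determines $p$, $a$ and $b$. The difference $z=\tilde\zeta-\zeta$ then satisfies

$$
a(\partial)z=0,\qquad b(\partial)z=c-\tilde c. \tag{14}
$$

Applying $a(\partial)$ to the second equation gives $\tilde c=c$, since $a(0)\ne0$. Bézout's identity then gives $z=0$.

*Proof of 2.* Denote a real first-order variation by primes, and suppose $V'=0$ on the window. The variational equations continue along the same path and read

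$$
\dot x'=\delta'-\tau'\dot x+2Vx',\qquad 2xx'=-\tau'\dot V+H'[x]+H[x']+\text{an entire function}.
$$

The first gives $x'=(i\tau'\ell/2+k+o(1))/s$. In the second, order $\ell/s^2$ forces $\tau'=0$, and order $1/s^2$ then forces $k=0$.

Lemma 3 gives $\delta'=0$, $x'=0$ and $H'=0$. Hence $p'=0$ and $ab'=ba'$. Since $a$ and $b$ are coprime and $\deg a'<n$, we get $a'=b'=0$. The argument used for (14) gives $c'=0$ and $\zeta'=0$. ∎

For the two networks of Ref. [6], the only hypothesis is that $V$ is nonconstant. It cannot be dropped, because any constant $V<0$ is the output of an equilibrium with arbitrary $\tau$ and $\delta$ and a suitable $c$.

The theorem also applies to the synchronized fit of Ref. [6]. If the driven model reproduces $V$ on an interval, its feedback term vanishes there, so its parameters are the true ones.

### 4.2 Finite network

**Theorem 2.** Fix any $T>0$. Suppose the mean-field solution starting at $X_0$ is informative, and $\Theta$ contains $(P,X(t_0))$. There are constants $C$, $\varepsilon_0>0$ and $M_0$, independent of $N$ and of the currents, with the following property.

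Let $\varepsilon\le\varepsilon_0$ and $M\ge M_0$, and let $\hat Q\in\Theta$ satisfy $L(\hat Q)\le\min_\Theta L+\sigma^2$ with $\sigma\ge0$. Then the fitted parameters and trajectory satisfy, on the window,

$$
|\hat P-P|+\sup|\hat y-y_N|+\|\hat x-x_N\|_*\le C\,(\varepsilon+\|\chi\|_*+\sigma), \tag{15}
$$

$$
\sup|\hat x-x_N|\le C\,(\varepsilon^{2/3}+\|\chi\|_*+\sigma).
$$

If $X_0$ lies in a trapping set and $\Theta\supset\{P\}\times\mathcal K'$, the constants are also independent of $t_0$.

*Proof.* Let $Q_*$ describe the solution supplied by Lemma 5. It belongs to a compact set of informative pairs, either a single point or $\{P\}\times\mathcal K'$. We claim that, uniformly over this set and over $Q\in\Theta$,

$$
\|V_Q-V_{Q_*}\|\ge c_0|Q-Q_*|,\qquad \|V_Q-V_{Q_*}\|_{C^1}\le C|Q-Q_*|, \tag{16}
$$

with $c_0>0$. The upper bound follows from smooth dependence on $Q$.

If the lower bound failed, there would be convergent sequences $Q^k\ne Q_*^k$ along which the ratio tends to zero. Their limits have equal outputs, so they coincide by part 1 of Theorem 1. A limit point of $(Q^k-Q_*^k)/|Q^k-Q_*^k|$ is then a unit vector in the kernel of the derivative. This contradicts part 2.

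Put $f=V_{\hat Q}-V_{Q_*}$. Since $\|f-\Pi f\|\le C\|f\|_{C^1}/M$, we have $\|\Pi f\|\ge\frac12c_0|\hat Q-Q_*|$ for $M\ge M_0$.

By Lemma 5, the residual $\mathcal R=X_{\rm out}-V_{Q_*}$ satisfies $\|\mathcal R\|_*\le C\varepsilon+\|\chi\|_*$. Expand $L(\hat Q)\le L(Q_*)+\sigma^2$ and integrate by parts:

$$
\|\Pi f\|^2\le2\int(\Pi f)\mathcal R+2T\sigma^2\le2\big(\sup|\Pi f|+\operatorname{Var}\Pi f\big)\|\mathcal R\|_*+2T\sigma^2 .
$$

Bin averaging increases neither the supremum nor the variation, so (16) bounds the bracket by $C|\hat Q-Q_*|$. Hence $|\hat Q-Q_*|\le C(\|\mathcal R\|_*+\sigma)$. Smooth dependence on $Q$ and Lemma 5 give the bounds on the hidden variables. ∎

For a fixed window, with $\chi=0$, $\sigma=0$ and $D$ small enough, (15) gives the following rates.

| Currents | Discrepancy $D$ | Parameter error |
|---|---|---|
| Quantiles, $F(\xi_j)=(j-\frac12)/N$ | $1/(2N)$ | $O(1/N)$ |
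| Quantiles with tail cutoff $\varepsilon_c$, as in Ref. [6] | at most $\varepsilon_c+1/N$ | $O(\varepsilon_c+1/N)$ |
| Independent Lorentzian samples | at most $\sqrt{\ln(2/\alpha)/(2N)}$, with probability at least $1-\alpha$ [16] | $O(N^{-1/2})$ |

In a trapping set with quantile currents, the estimate is consistent for any recording time $t_0=o(N)$. Chaos does not obstruct this, because Lemma 5 compares the network with a mean-field orbit restarted shortly before the window.

Neither the order $D$ nor the random rate $N^{-1/2}$ can be improved.

*Given discrepancy.* The network (2) depends on $c$ only through the $\xi_j$. The Lorentzian density is at most $1/(\pi\delta)$, so the same currents have discrepancy at most $2D$ from the law centered at $c+\pi\delta D$. One record is thus compatible with both centers, and any estimator errs by at least $\pi\delta D/2$ for one of them.

*Random currents.* We use Le Cam's two-point argument [17]. The $\chi^2$ divergence between Lorentzians of half-width $\delta$ whose centers differ by $\delta/\sqrt N$ is $1/(2N)$. The Kullback–Leibler divergence for $N$ samples is therefore at most $1/2$. By Pinsker's inequality, so is the total variation distance. Even an estimator that sees every $\xi_j$ errs by at least $\delta/(2\sqrt N)$, with probability at least $1/4$, under one of the two laws.

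### 4.3 Tracking the hidden variables

After the training window ends at $t_1=t_0+T$, the hidden variables can be followed by complete replacement in the sense of Pecora and Carroll [18]:

$$
\hat\tau\,\dot{\hat x}=\hat\delta+2\hat xV_N,\qquad \hat a(\partial)\hat\zeta=\hat x. \tag{17}
$$

This system is linear and has no gain to tune.

**Theorem 3.** Assume the trapping case of Theorem 2, with $\chi=0$ and $\sigma=0$. Start (17) at $t_1$ anywhere in a fixed bounded set. There are $C$ and $\lambda_0>0$ such that, as long as $\varepsilon_t=(1+t/\tau)D$ is sufficiently small,

$$
|\hat y-y_N|\le C\big(\varepsilon_t+e^{-\lambda_0(t-t_1)}\big),\qquad |\hat x-x_N|\le C\big(\varepsilon_t^{2/3}+e^{-\lambda_0(t-t_1)}\big).
$$

*Proof.* The variables of Lemma 5 are bounded and satisfy $\dot x^\sharp=\delta+2x^\sharp V^\sharp$ exactly. Thus $k=\delta/x^\sharp$ lies between two positive constants for $t\ge T$. The ratio $z=\hat x/x^\sharp$ solves

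$$
\dot z=(g-k)z+\frac{\hat\delta}{\hat\tau\delta}\,k,\qquad g=2V_N/\hat\tau-2V^\sharp .
$$

By (15) and the bounds on $\rho$, we have $\hat\delta/(\hat\tau\delta)=1+O(\varepsilon_t)$ and $|\int_{t'}^tg|\le C\varepsilon_t(1+t-t')$. For $C\varepsilon_t<\frac12\min k$, variation of constants gives $z=1+O(\varepsilon_t+e^{-\lambda_0(t-t_1)})$. Together with $|\rho|\le C\varepsilon_t^{2/3}$, this proves the second bound.

The difference $\hat y-y_N$ solves a linear system with the stable matrix $\hat\Gamma$ and forcing

$$
(\hat\Gamma-\Gamma)y_N+\mathbf e(\hat x-x^\sharp)-\mathbf e\operatorname{Im}\rho .
$$

The first two terms have just been bounded. The last contributes $O(\varepsilon_t)$ after integration by parts on successive windows. Decreasing $\lambda_0$ if necessary proves the first bound. ∎

## 5 Discussion

The recovery observed in Ref. [6] at two parameter sets is a property of every nonconstant record in both models. It needs neither synchronization nor stimulation, and it extends to all six QIF-AD parameters. Theorem 1 also identifies part of the model structure. A sustained oscillation determines the order and transfer function of the linear feedback, and no nonconstant QIF-IN record can be produced by QIF-AD.

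The finite-size error is governed by how the currents sample their distribution. Least squares responds only to time-integrated fluctuations, which is why quantile currents give the rate $1/N$. With the fixed cutoff $\varepsilon_c=10^{-3}$ of Ref. [6], the discrepancy never falls below $10^{-3}$. Midpoint quantiles remove this floor from the bound.

The results have several limits. The constant $c_0$ comes from compactness and deteriorates as the window shrinks, so the theorems do not certify the particular figure of 1% at $N=1000$. The optimization error $\sigma$ enters the bound, but we do not prove that a given optimizer makes it small. The finite-network results assume the order-parameter coupling (3) and the initial conditions of Secs. 2 and 6.2. Independent random initial phases and coupling through individual delta spikes are not covered. The existence of a trapping set is a hypothesis, needed only for uniformity in time.

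## 6 Models

In both networks $\tau=\tau_m$, $a(\lambda)=\lambda+\gamma$ and $b=q$. The currents $\eta_j$ sample a Lorentzian with center $\bar\eta$ and half-width $\Delta$.

### 6.1 QIF-IN network

The microscopic equations are [3]

$$
\tau_m\dot v_j=v_j^2+\eta_j-J\tau_mS,\qquad \tau_d\dot S=-S+R .
$$

They take the form (2) with

$$
\xi_j=\eta_j,\quad c=\bar\eta,\quad \delta=\Delta,\quad p=0,\quad \gamma=\frac1{\tau_d},\quad q=-\frac{J\gamma}{\pi},\quad S=\frac{\gamma\zeta}{\pi\tau}.
$$

For $J>0$ these parameters are admissible, and the correspondence is smoothly invertible. The error bounds therefore hold for all five physical parameters and for $R$ and $S$.

### 6.2 QIF-AD network

The microscopic equations are [4]

$$
\tau_m\dot v_j=v_j^2+\eta_j+J\tau_mR-a_j,\qquad \tau_a\dot a_j=-a_j+\beta(\eta_j+J\tau_mR-a_j).
$$

Put $B=\beta/(1+\beta)$ and $\gamma=(1+\beta)/\tau_a$. Differences between the quantities $a_j-B\eta_j$ decay exactly as $e^{-\gamma t}$, and we assume they vanish initially. Then $a_j=B\eta_j-q\zeta_N$, and (2) holds with

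$$
(\xi_j,c,\delta)=\frac{(\eta_j,\bar\eta,\Delta)}{1+\beta},\qquad p=\frac J\pi,\qquad q=-\gamma Bp .
$$

For $J,\beta>0$ these parameters are admissible. The relation $B=-q/(\gamma p)$ recovers $\beta$, and then $\tau_a$, $\bar\eta$ and $\Delta$, smoothly. The adaptation variable is $A=B\bar\eta-q\zeta$. In the finite network it equals the average of the $a_j$ whenever the currents are symmetric about $\bar\eta$, as quantiles are.

### 6.3 Existence of mean-field solutions

Let $\tau=1$ and $x(0)\ge0$. Then $x>0$ for $t>0$, so $w=V+ix$ satisfies $|w+i|\ge1+x$. Equation (5) gives

$$
\partial\arg(w+i)=x-1+\operatorname{Im}\frac{U+i\delta-1}{w+i}=x+O(1+|y|).
$$

The argument stays in $(0,\pi)$, and $|y|\le C(1+\int_0^tx)$. By Gronwall's inequality, $y$ is bounded on bounded time intervals.

Next, $W=(1+V^2+x^2)/x$ dominates $x$, $2|V|$ and $2|V|/x$. It satisfies

$$
\dot W=2\delta-\frac{\delta W}{x}+\frac{2(U-1)V}{x}\le2\delta+C(1+|y|)W .
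$$

Hence no solution blows up in forward time, and the loss (4) is defined on all of $\Theta$.
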